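# Weak Validation of Streamed Trees Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree sent as a stream arrives as a word of opening and closing tags. A schema is *streamable* if a finite automaton can check it on such words, under the promise that the tags are properly matched. Whether streamability is decidable is the *weak validation problem* of Segoufin and Vianu (PODS 2002).

This paper shows that it is undecidable, already for DTDs in which all labels except the root are mutually recursive. For regular tree languages over two labels, no algorithm can even separate the streamable languages from those that need memory linear in the depth. Every intermediate notion, such as stackless validation, is therefore undecidable too.

Both results rest on an analysis of the information that an automaton retains when arbitrary subtrees are shuffled into a sequence of siblings. Siblings permute this information, and each pair of coupled tags imposes a relation on the permutations. Every finite group presentation can be imposed in this way.

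## 1 Introduction

A document in a format such as XML can be checked against a regular schema in one pass, with one stack symbol for each open tag. The memory then grows linearly with the depth of the document. Segoufin and Vianu [10] asked when the stack can be dispensed with.

**Types of validation.** A *strong* validator must also reject words whose tags do not match. For a document type definition (DTD), a finite automaton can do this exactly when the valid trees have bounded depth [10]. A *weak* validator may assume that its input encodes a tree, and finite weak validators exist for many recursive DTDs. Barloy, Murlak and Paperman [3] introduced the more powerful *stackless* validators, which have a depth counter and finitely many registers that store depths.

**Questions about weak validation.** Segoufin and Vianu decided streamability for *fully recursive* DTDs, gave necessary conditions for the others, and left the general problem open. It is also decidable for languages defined by path queries [3], and when the promise concerns only the nesting of the tags and not their labels [1].

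Two earlier works come closest to ours. Segoufin and Sirangelo [9] studied validators that combine local tests with a product in a finite group. They expressed the existence of such a validator as a special case of the word problem for finite groups. They left open whether that case is decidable, and whether these validators are as powerful as arbitrary ones. Kopczyński [7] proved that regular separability of two visibly pushdown languages is undecidable. Weak validation is the special case in which the two languages partition the set of all trees, and his theorem does not cover it.

**Contributions.** We prove two results.

1. Streamability of DTDs is undecidable (Theorem 12). A single nonrecursive root above a fully recursive DTD suffices. Consequently, the size of validators has no computable bound, and no effective list of decidable necessary conditions characterizes streamability.
2. For regular tree languages, constant memory and memory linear in the depth are recursively inseparable (Theorem 14). In particular, stacklessness is undecidable.

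The method resembles, and borrows its terminology from, work of Barloy, Cadilhac and Ockerlund [2] on shuffles of context-free languages. They call two positions *coupled* when a symbol pushed at one is popped at the other. They perform surgery on runs, and isolate the couplings that are *resilient*, that is, present in every interleaving with a second word.

Our automata have no stack, and the couplings come from the promise: each opening tag is coupled with its closing tag. The interleaving is that of a sequence of siblings with their descendants. We isolate the part of the state that is resilient to this interleaving, and show by surgery that it cannot be lost between coupled tags. No result of [2] is needed as a black box.

## 2 Preliminaries

We assume familiarity with deterministic finite automata (DFA), regular languages of unranked trees, and group presentations. All DFA are complete. Permutations act on the right.

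**Trees.** Trees are finite, ordered and labeled. A label $a$ has an opening tag $a$ and a closing tag $\bar a$. We identify the tree with root $a$ and subtrees $T_1,\dots,T_n$ with the word $aT_1\cdots T_n\bar a$. A *forest* is a possibly empty concatenation of trees. Its *depth* is the largest number of nodes on a branch.

**DTDs.** A DTD consists of a root label and, for each label $a$, a rule $a\to R_a$, where $R_a$ is a regular language of words of labels. A node labeled $a$ *obeys its rule* if the labels of its children spell a word of $R_a$. We identify a DTD with the set of trees that have the given root label and in which every node obeys its rule.

**Validators.** A DFA over the tags *validates* a tree language $L$ if the trees it accepts are exactly those of $L$. Its behavior on other words is irrelevant. If such a DFA exists, $L$ is *streamable*.

A DFA validates $L$ *up to depth $d$* if it is correct on all trees of depth at most $d$. Let $\mathsf{mem}_L(d)$ be the binary logarithm of the least number of states of such a DFA. This function is nondecreasing, and the stack algorithm gives $\mathsf{mem}_L(d)=O(d)$ for every regular $L$.

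## 3 Diagrams and the Validation Lemmas

Our schemas ask that sequences of siblings follow paths in a graph. We write a path as the nonempty word of its vertices, so a single vertex is a path with no edges.

**Definition 1 (Diagrams).** A *diagram* $\Delta$ consists of a finite directed acyclic graph $(V,E)$, a set $C\subseteq V\times V$ of *cells*, and two vertices $s,t$. The *paths of* a cell $(u,v)$ are all the paths from $u$ to $v$. We require that:

- every cell has a path, and every edge lies on a path of some cell;
- the pair $c_0=(s,s)$ is a cell;
- there are exactly two paths from $s$ to $t$, designated $\pi_+$ and $\pi_-$.

A *solution* in a group $G$ is a map $\varphi\colon E\to G$, extended to paths by multiplication, that is constant on the paths of each cell. It is *separating* if $\varphi(\pi_+)\ne\varphi(\pi_-)$. The diagram is *finitely separable* if it has a separating solution in a finite group. It is *collapsing* if it has no separating solution in any group.

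**Definition 2 (Languages of a diagram).** Take the vertices and cells as labels, with the rules
$$v\to C^*\quad(v\in V),\qquad\qquad c\to\{\text{paths of }c\}\quad(c\in C).$$
A forest is *plain* if all its nodes obey these rules. We define two regular tree languages.

- The DTD $D_\Delta$ has these rules and a fresh root label $r$, with the rule $r\to\pi_+$.
- The language $L_\Delta$ consists of the trees with root $s$ in which every node obeys its rule, with at most one exception. An exceptional node must be labeled $c_0$, and its children must spell $\pi_+$.

**Example 3.** Let the graph consist of $\pi_+=sat$ and $\pi_-=sbt$, and let the cells be $c_0$ and the four edges. A validator for $D_\Delta$ must determine whether the second child of the root is $a$ or $b$. On reading $\bar s a$, it cannot tell whether it is just below the root or deep inside a subtree. However, each deeper occurrence of $\bar s a$ belongs to a node labeled $(s,a)$. It therefore suffices to compare, modulo 2, the number of factors $\bar s a$ with the number of such nodes.

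If $(s,t)$ is added as a cell, this method fails, and the diagram becomes collapsing.

**Lemma 4 (Separation Lemma).** *The DTD $D_\Delta$ is streamable if and only if $\Delta$ is finitely separable. In that case, $L_\Delta$ is streamable too.*

**Remark 5.** A depth counter always suffices for $D_\Delta$, since it identifies the children of the root. In $L_\Delta$, the exceptional node may lie at any depth, and its opening tag does not give it away. This allows a much larger lower bound.

**Lemma 6 (Collapse Lemma).** *If $\Delta$ is collapsing, then $\mathsf{mem}_{L_\Delta}(d)=\Theta(d)$.*

The next two sections prove these lemmas. Section 6 uses only their statements.

## 4 Proof of the Separation Lemma

### 4.1 From groups to validators

This direction follows the idea of Segoufin and Sirangelo [9]. Let $\varphi$ be a separating solution in a finite group, and write $\varphi(c)$ for the common value of the paths of a cell $c$. We allow the following pairs of consecutive tags and give each a weight.

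| Allowed pair | Condition | Weight |
|---|---|---|
| $v\bar v,\ \ vc,\ \ \bar c c',\ \ \bar c\bar v$ | $v\in V$ and $c,c'\in C$ | $1$ |
| $\bar u v$ | $uv\in E$ | $\varphi(uv)$ |
| $cu$ | $c=(u,v)\in C$ | $1$ |
| $\bar v\bar c$ | $c=(u,v)\in C$ | $\varphi(c)^{-1}$ |

A tree over $V\cup C$ is plain exactly when all its pairs are allowed. Indeed, the first row says that the children of a vertex are cells. The other rows say that the children of a cell $(u,v)$ start with $u$, follow edges, and end with $v$. The promise is used here: the first child is compared with the opening tag and the last child with the closing tag, and these two tags carry the same cell.

Let $\mathsf{wt}(T)$ be the product, from left to right, of the weights of all pairs of consecutive tags in $T$. If the root of $T$ is a vertex, this is the product of the weights of its subtrees. If the root is a cell $c$ whose subtrees $T_0,\dots,T_n$ follow a path $v_0\cdots v_n$ of $c$, then
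$$\mathsf{wt}(T)=\mathsf{wt}(T_0)\,\varphi(v_0v_1)\,\mathsf{wt}(T_1)\cdots\varphi(v_{n-1}v_n)\,\mathsf{wt}(T_n)\,\varphi(c)^{-1}.\tag{1}$$
By induction, every plain tree has weight $1$.

For $D_\Delta$, require the first tag to be $r$. Allow also $rs$, with weight $1$, and $\bar t\bar r$, with weight $\varphi(\pi_+)^{-1}$. The trees that pass these tests consist of a root $r$ whose subtrees are plain and follow a path $\pi\in\{\pi_+,\pi_-\}$. The weight of such a tree is $\varphi(\pi)\varphi(\pi_+)^{-1}$, which is $1$ exactly when $\pi=\pi_+$.

For $L_\Delta$, require the first tag to be $s$. In addition to the table, allow at most one occurrence of $\bar t\bar c_0$, with weight $\varphi(\pi_+)^{-1}$. The trees that pass are plain except for at most one node, labeled $c_0$, whose children spell some $\pi\in\{\pi_+,\pi_-\}$. The subtree at that node has weight $\varphi(\pi)\varphi(\pi_+)^{-1}$. By (1), the subtree at each ancestor has a conjugate weight. So a tree that passes has weight $1$ exactly when it belongs to $L_\Delta$.

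In both cases, a DFA can perform the tests and compute the weight.

### 4.2 Definitions: fillers and resilient classes

Fix a DFA with transition function $\delta$, and fix $h\in\mathbb N\cup\{\infty\}$, with $\infty+1=\infty$.

An *$h$-filler* is a plain forest of depth at most $2h$ whose roots are cells. The empty word is an $h$-filler, and $h$-fillers are closed under concatenation. An *$h$-shuffle* of a path $v_0\cdots v_n$ is a word
$$v_0z_0\bar v_0\;v_1z_1\bar v_1\cdots v_{n-1}z_{n-1}\bar v_{n-1}\;v_nz_n,$$
where the $z_i$ are $h$-fillers. The last vertex is left open.

A set of states is *$h$-resilient* if it is closed under reading $h$-fillers. An *$h$-class* is a minimal nonempty $h$-resilient set. The states reachable from a given state by $h$-fillers form an $h$-resilient set, and so does the intersection of two $h$-resilient sets. It follows that:

- from every state, some $h$-filler leads into an $h$-class;
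- within an $h$-class, every state leads to every other by an $h$-filler;
- distinct $h$-classes are disjoint.

We now let edges and cells act on classes, making arbitrary choices where there are several.

- For an $h$-class $O$ and an edge $e=uv$, let $O\cdot e$ be an $h$-class that contains $\delta(q,\bar u v z)$ for some $q\in O$ and some $h$-filler $z$. For a path $p$, define $O\cdot p$ by applying its edges in order.
- For an $(h+1)$-class $O$ and a cell $c=(u,v)$, let $O\cdot c$ be an $h$-class that contains $\delta(q,cuz)$ for some $q\in O$ and some $h$-filler $z$.

Edges and cells are treated as distinct symbols, even when they have the same endpoints.

### 4.3 Surgery between coupled tags

**Lemma 7.** *Let $O$ be an $h$-class and $p$ a path that starts at $v$. Suppose that $\delta(q,xvz)\in O$ for a state $q$, a word $x$ and an $h$-filler $z$. Then for every $q'\in O\cdot p$, there is an $h$-shuffle $y$ of $p$ with $\delta(q,xy)=q'$.*

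*Proof.* If $p=v$, extend $z$ by an $h$-filler that leads to $q'$.

Otherwise, let $p$ consist of a path $p'$ followed by an edge $uu'$. By definition, there are $q_1\in O\cdot p'$ and an $h$-filler $z'$ with $\delta(q_1,\bar u u'z')\in O\cdot p$. After extending $z'$, we may assume that this state is $q'$. By induction, some $h$-shuffle $y'$ of $p'$ has $\delta(q,xy')=q_1$. Take $y=y'\bar u u'z'$. ∎

The next lemma says that the class held before an opening tag can be recovered until the coupled closing tag is read.

**Lemma 8.** *Let $c$ be a cell, and let $O,O'$ be $(h+1)$-classes.*

1. *If $p,p'$ are paths of $c$ and $O\cdot c\cdot p=O'\cdot c\cdot p'$, then $O=O'$.*
2. *If $p$ is a nonempty prefix of a path of $c$, then the map $O\mapsto O\cdot c\cdot p$ is injective.*

*Proof.* For the first claim, write $c=(u,v)$ and pick a state $q'$ in the common class. By Lemma 7, there are $q\in O$ and an $h$-shuffle $y$ of $p$ with $\delta(q,cy)=q'$. The word $cy\bar v\bar c$ is an $(h+1)$-filler, so $\delta(q',\bar v\bar c)\in O$. The same argument for $p'$ gives $\delta(q',\bar v\bar c)\in O'$. Hence $O=O'$.

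For the second claim, extend $p$ to a path of $c$ and apply the first. ∎

### 4.4 From validators to groups

Suppose that the DFA validates $D_\Delta$. Take $h=\infty$, and let $Y$ be the finite set of all $\infty$-classes.

The maps in Lemma 8(2) are injections of $Y$ into itself, hence permutations. Each edge $e$ extends some prefix $p$ of a path of a cell $c$ to another such prefix. Both $O\mapsto O\cdot c\cdot p$ and $O\mapsto O\cdot c\cdot p\cdot e$ are then permutations. So $e$ acts as a permutation $\varphi(e)$ of $Y$.

Let $p,p'$ be paths of a cell $c$, and let $P\in Y$. By surjectivity, there are classes $O,O'$ with $O\cdot c=P$ and $O'\cdot c\cdot p'=P\cdot p$. Lemma 8(1) gives $O=O'$, so $P\cdot p=P\cdot p'$. Thus $\varphi$ is a solution in the symmetric group of $Y$.

Finally, let $O$ be a class reached from the initial state by $rsz$, for some filler $z$. Suppose that $O\cdot\pi_+=O\cdot\pi_-$. By Lemma 7, there are shuffles $y_+$ of $\pi_+$ and $y_-$ of $\pi_-$ such that $ry_+$ and $ry_-$ reach the same state. The DFA then gives the same answer on the trees $ry_+\bar t\bar r$ and $ry_-\bar t\bar r$. Only the first belongs to $D_\Delta$, a contradiction. So $\varphi$ is separating, which proves Lemma 4. ∎

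## 5 Proof of the Collapse Lemma

When the depth is bounded, the classes depend on the level, and the injections of Lemma 8 need not be onto. We show that the number of classes must grow by a constant factor at every level. Throughout, fix a DFA that validates $L_\Delta$ up to depth $2n+1$.

### 5.1 Classes, level by level

For $0\le\ell\le n$, an *$\ell$-prefix* is a word that leaves exactly $2\ell+1$ tags open and is a prefix of a plain tree with root $s$ and depth at most $2n+1$. Its innermost open tag is a vertex. Appending an $(n-\ell)$-filler to an $\ell$-prefix gives another $\ell$-prefix.

Let $Y_\ell$ be the set of $(n-\ell)$-classes that contain a state reached from the initial state by an $\ell$-prefix. Every state of such a class is reached in this way, and $Y_0$ is nonempty.

**Lemma 9.** *Let $\ell<n$, use the actions of Section 4.2 with $h=n-\ell-1$, and let $O\in Y_\ell$.*

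1. *If $p$ is a nonempty prefix of a path of a cell $c$, then $O\cdot c\cdot p\in Y_{\ell+1}$.*
2. *We have $O\cdot c_0\cdot\pi_+\ne O\cdot c_0\cdot\pi_-$.*

*Proof.* For the first claim, Lemma 7 shows that $O\cdot c\cdot p$ is reached by a word $xcy$, where $x$ is an $\ell$-prefix and $y$ is an $h$-shuffle of $p$. Close the last vertex of $y$, complete $p$ to a path of $c$ using leaves, close $c$, and append a completion of $x$. The result is a plain tree. The inserted nodes have depth at most $2\ell+3+2h=2n+1$, so $xcy$ is an $(\ell+1)$-prefix.

For the second claim, suppose that the classes are equal. Let $x$ be an $\ell$-prefix that reaches the state of $O$ used to define $O\cdot c_0$. By Lemma 7, there are $h$-shuffles $y_\pm$ of $\pi_\pm$ such that $xc_0y_+$ and $xc_0y_-$ reach the same state. Let $xx'$ be a plain tree of depth at most $2n+1$. The two trees
$$x\,c_0\,y_\pm\,\bar t\,\bar c_0\,x'$$
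also have depth at most $2n+1$, and they receive the same answer. Exactly one belongs to $L_\Delta$, a contradiction. ∎

### 5.2 Counting the classes

Assume that $\Delta$ is collapsing. Consider the group with generators $E$ and relators $p\,p'^{-1}$, where $p,p'$ range over pairs of paths of a common cell, read as products of edges. Its generators form a solution, so $\pi_+=\pi_-$ in this group. Hence, in the free group on $E$, the word $\pi_+\pi_-^{-1}$ is a product of $N$ conjugates of relators, for some $N$.

Let $k$ be the largest number of edges on a path, and put
$$K=N(2k+2)+2k.$$
This constant depends only on $\Delta$.

Fix $\ell<n$ and let $m=|Y_{\ell+1}|-|Y_\ell|$. By Lemmas 8(2) and 9(1), each set $Y_\ell\cdot c\cdot p$, with $p$ a nonempty prefix of a path of $c$, consists of all but $m$ elements of $Y_{\ell+1}$. In particular, $m\ge0$. We build an approximate solution by permutations and count its errors, as is usual for sofic approximations of groups.

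**Edges.** Let the edge $e$ follow the prefix $p$ on a path of $c$. Then $e$ maps $Y_\ell\cdot c\cdot p$ injectively into $Y_{\ell+1}$. Extend this injection to a permutation $\sigma(e)$ of $Y_{\ell+1}$. It agrees with the action of $e$ on all but at most $m$ classes. Since the $\sigma(e)$ are permutations, the errors add up along a path. For every path $p$,
$$P\cdot p=P\,\sigma(p)\quad\text{for all but at most }km\text{ classes }P\in Y_{\ell+1}.\tag{2}$$

**Cells.** Let $p,p'$ be paths of $c$. The sets $Y_\ell\cdot c\cdot p$ and $Y_\ell\cdot c\cdot p'$ have at least $|Y_{\ell+1}|-2m$ elements in common. By Lemma 8(1), each common element has the form $O\cdot c\cdot p=O\cdot c\cdot p'$, with the same $O\in Y_\ell$ on both sides. Thus $P\cdot p=P\cdot p'$ for all but at most $2m$ classes $P\in Y_{\ell+1}$. By (2), the permutation $\sigma(p)\sigma(p')^{-1}$ moves at most $(2k+2)m$ points.

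**The two distinguished paths.** Conjugation preserves the number of points that a permutation moves, and this number is subadditive under products. So $\sigma(\pi_+)\sigma(\pi_-)^{-1}$ moves at most $N(2k+2)m$ points. By (2), at most $Km$ classes $P\in Y_{\ell+1}$ satisfy $P\cdot\pi_+\ne P\cdot\pi_-$.

By Lemma 9(2), all $|Y_\ell|$ classes of $Y_\ell\cdot c_0$ satisfy this inequality. Hence $|Y_\ell|\le Km$, that is,
$$|Y_{\ell+1}|\ge(1+1/K)\,|Y_\ell|.$$
The classes of $Y_n$ are disjoint, so the DFA has at least $(1+1/K)^n$ states. This gives $\mathsf{mem}_{L_\Delta}(d)=\Omega(d)$. The matching upper bound holds because $L_\Delta$ is regular. ∎

## 6 Diagrams and Word Problems

### 6.1 Definitions: instances

An *instance* is a finite presentation of a group $H$ together with a nonempty word $w$ in its generators and their inverses. It *survives in* a group $G$ if some homomorphism $H\to G$ sends $w$ to an element other than $1$. It is *trivial* if $w=1$ in $H$, or equivalently if it survives in no group.

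Slobodskoi [11] proved that it is undecidable whether a given instance survives in some finite group (see also [4, Section 2]). This suffices for DTDs. For memory bounds we need the following stronger form. We claim no novelty for it, and derive it from published results in Appendix A.

**Proposition 10.** *No decidable set contains all instances that survive in some finite group and excludes all trivial instances.*

### 6.2 Encoding a presentation

A cell identifies *all* paths between its endpoints. Parallel paths that stand for different generators must therefore never lie within one cell. We arrange this by imposing each relation on a private copy of the paths concerned.

**Lemma 11.** *From an instance one can compute a diagram $\Delta$ such that, for every group $G$, the instance survives in $G$ if and only if $\Delta$ has a separating solution in $G$. Every vertex lies on a path of a cell. Every cell has at most two paths, each with at most five vertices.*

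*Proof.* We first turn the presentation into a partial multiplication table. Call the generators and their formal inverses *letters*. Let $X$ consist of the empty word $\varepsilon$, the letters, and all prefixes of $w$ and of the relators. Let $\Theta\subseteq X^3$ consist of the triples:

- $(x,\varepsilon,x)$ and $(\varepsilon,x,x)$, for $x\in X$;
- $(a,a^{-1},\varepsilon)$, for each generator $a$;
- $(x,a,xa)$, whenever $a$ is a letter and $xa\in X$;
- $(\rho,\varepsilon,\varepsilon)$, for each relator $\rho$.

A *model* in $G$ is a map $\psi\colon X\to G$ with $\psi(x)\psi(y)=\psi(z)$ for all $(x,y,z)\in\Theta$. The models are exactly the maps induced by homomorphisms $H\to G$. So the instance survives in $G$ if and only if some model has $\psi(w)\ne1$.

**The graph.** The *base graph* $B$ has vertices $0,1,2$. For each $x\in X$ and $ij\in\{01,12,02\}$, it also has a vertex $x^{ij}$ and edges $i\to x^{ij}\to j$.

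For $\tau=(x,y,z)\in\Theta$, let $B_\tau$ be the subgraph formed by the paths
$$0\;x^{01}\;1\;y^{12}\;2\qquad\text{and}\qquad 0\;z^{02}\;2.$$
Let $B_*$ be the subgraph formed by $0\,w^{01}\,1$ and $0\,\varepsilon^{01}\,1$.

For each $\tau\in\Theta\cup\{*\}$, add to $B$ a disjoint copy of $B_\tau$, and write $v_\tau$ for the copy of $v$. Add an edge $v\to v_\tau$, called a *rung*, for each vertex $v$ of $B_\tau$. The resulting graph is acyclic, and no edge leaves a copy.

Put $s=0_*$ and $t=1_*$. The two paths from $s$ to $t$ are the copy $\pi_+$ of $0\,w^{01}\,1$ and the copy $\pi_-$ of $0\,\varepsilon^{01}\,1$.

**The cells.** Besides $c_0$, there are two kinds.

- For $\tau\in\Theta$, take the cell $(0_\tau,2_\tau)$. Its paths are the copies of the two paths that form $B_\tau$.
- For $\tau\in\Theta\cup\{*\}$ and each edge $uv$ of $B_\tau$, take the *square* $(u,v_\tau)$. Its paths are $u\,v\,v_\tau$ and $u\,u_\tau\,v_\tau$.

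To see that a square has no other path, take a path from $u$ to $v_\tau$, contract its single rung, and project it to $B$. This gives a path from $u$ to $v$ in $B$. Either $uv$ is the only edge of $B$ entering $v$, or it is the only one leaving $u$. Since $B$ is acyclic, the projected path is the edge $uv$ itself.

The triples $(x,\varepsilon,x)$ and $(\varepsilon,x,x)$ ensure that the $B_\tau$ cover $B$. So every edge and every vertex lies on a path of a square, and we have a diagram of the required form.

**From models to solutions.** Given a model $\psi$, put $\varphi(i\,x^{ij})=\psi(x)$ and $\varphi(x^{ij}j)=1$. Give each copied edge the value of its original, and each rung the value $1$. This is a solution, with $\varphi(\pi_+)=\psi(w)$ and $\varphi(\pi_-)=1$.

**From solutions to models.** Let $\varphi$ be a solution. The squares give
$$\varphi(u_\tau v_\tau)=\varphi(uu_\tau)^{-1}\,\varphi(uv)\,\varphi(vv_\tau).$$
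These expressions telescope along paths. Hence two paths of $B_\tau$ with the same endpoints have equal values if and only if their copies do.

Let $\alpha(x)$, $\beta(x)$ and $\gamma(x)$ be the values of $0\,x^{01}\,1$, of $1\,x^{12}\,2$ and of $0\,x^{02}\,2$. The cells $(0_\tau,2_\tau)$ give
$$\alpha(x)\beta(y)=\gamma(z)\qquad\text{for all }(x,y,z)\in\Theta.\tag{3}$$
In particular, $\gamma(x)=\alpha(x)\beta(\varepsilon)=\alpha(\varepsilon)\beta(x)$ for all $x\in X$. Using this to eliminate $\beta(y)$ and $\gamma(z)$ from (3), we obtain
$$\alpha(x)\,\alpha(\varepsilon)^{-1}\,\alpha(y)=\alpha(z).$$
So $\psi(x)=\alpha(x)\alpha(\varepsilon)^{-1}$ is a model. (This is the classical normalization of an isotopy of multiplication tables.) Finally, $\psi(w)\ne1$ if and only if $\alpha(w)\ne\alpha(\varepsilon)$, which holds if and only if $\varphi(\pi_+)\ne\varphi(\pi_-)$. ∎

### 6.3 Weak validation of DTDs

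**Theorem 12.** *It is undecidable whether a DTD is streamable. This holds even if all labels other than the root are mutually recursive, and each rule allows either all words over a set of labels or at most two words of length at most five.*

*Proof.* Given an instance, compute $\Delta$ by Lemma 11. By Lemma 4, $D_\Delta$ is streamable if and only if the instance survives in a finite group. This is undecidable by Slobodskoi's theorem.

The rules have the stated form. Every cell can be a child of every vertex, and every vertex can be a child of some cell. So all labels other than $r$ are mutually recursive. ∎

The second part of the next corollary applies to any effective family of pumping or exchange conditions. Its proof is modeled on Zetzsche's argument, reported in [2], that there is no simplest nonregular context-free language.

**Corollary 13.**

1. *No computable function of the size of a streamable DTD bounds the size of its smallest validator.*
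2. *Let $P_1,P_2,\dots$ be uniformly decidable properties that hold for all streamable DTDs. Then some DTD satisfies all of them and is not streamable.*

*Proof.* The trees accepted by a DFA form an effectively regular tree language, since the transformation of states induced by a tree can be computed bottom-up. It is therefore decidable whether a given DFA validates a given DTD.

A computable bound would now decide streamability by exhaustive search. If the second claim failed, we could decide streamability by searching in parallel for a validator and for a property $P_i$ that fails. Both conclusions contradict Theorem 12. ∎

### 6.4 Memory for regular tree languages

**Theorem 14.** *No decidable set of tree automata contains all those whose language $L$ is streamable and excludes all those with $\mathsf{mem}_L(d)=\Theta(d)$. This holds already over two labels.*

*Proof.* Given an instance, compute $\Delta$ by Lemma 11, and then a tree automaton for $L_\Delta$. If the instance survives in a finite group, $L_\Delta$ is streamable by Lemma 4. If the instance is trivial, $\Delta$ is collapsing, and Lemma 6 gives $\mathsf{mem}_{L_\Delta}(d)=\Theta(d)$. Lemma 16, in the appendix, reduces the alphabet to two labels and preserves both outcomes. A decidable separating set would thus contradict Proposition 10. ∎

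Two labels are necessary. With one label, the promise concerns only nesting, and streamability is decidable [1].

A *depth-register automaton* [3] is a deterministic finite automaton with a counter holding the current depth and a fixed number of registers. It can load the current depth into a register and compare a register with the current depth. A tree language is *stackless* if such an automaton validates it.

**Corollary 15.** *It is undecidable whether a regular tree language is stackless. More generally, membership is undecidable for every class of regular tree languages that contains the streamable ones and whose members satisfy $\mathsf{mem}_L(d)=o(d)$.*

*Proof.* The general claim follows from Theorem 14. Streamable languages are stackless. On trees of depth at most $d$, an automaton with $k$ registers has $O(d^{k+1})$ configurations, so stackless languages have $\mathsf{mem}_L(d)=O(\log d)$. ∎

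## 7 Conclusion and Perspectives

We have shown that the weak validation problem is undecidable. For the DTDs of diagrams, a finite validator exists exactly when a finite group separates two paths, and diagrams can encode every finite presentation. A quantitative form of the same argument rules out any algorithm that distinguishes constant from linear memory for regular tree languages.

Three questions remain. First, Theorem 14 uses the condition "at most one exceptional node", which goes beyond DTDs, and every $D_\Delta$ is stackless. We do not know whether stacklessness is decidable for DTDs. Second, Lemma 4 shows that local tests and a finite group suffice for every streamable $D_\Delta$, but it does not answer the corresponding question of [9] for all DTDs. Third, our memory lower bound concerns deterministic validators, and the randomized case is not covered.

## A Proofs of Section 6

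### Proof of Proposition 10

We use two published theorems. An *implication* consists of equations $u_j=v_j$, for $0\le j\le m$, between nonempty words over variables $\xi_1,\dots,\xi_n$. It asserts that the equations with $j\ge1$ imply $u_0=v_0$.

**Theorem (Gurevich [5]; see also [6]).** *No decidable set contains all implications that fail in some finite semigroup and excludes all implications that hold in every semigroup.*

For a unital ring $R$, the Steinberg group $\mathrm{St}_4(R)$ has generators $x_{ij}(f)$, for distinct $i,j\in\{1,2,3,4\}$ and $f\in R$. Its relations are
$$x_{ij}(f)\,x_{ij}(g)=x_{ij}(f+g),$$
$$[x_{ij}(f),x_{jk}(g)]=x_{ik}(fg)\ \ (i\ne k),\qquad [x_{ij}(f),x_{kl}(g)]=1\ \ (j\ne k,\ i\ne l).$$
Elementary matrices satisfy these relations. So every unital ring homomorphism $R\to R'$ induces a group homomorphism $\mathrm{St}_4(R)\to GL_4(R')$.

**Theorem (Krstić and McCool [8]).** *For the free associative ring $R=\mathbb Z\langle a,b\rangle$, the group $\mathrm{St}_4(R)$ is finitely presented.*

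Fix a finite presentation of this group whose generators include all $x_{ij}(a)$ and $x_{ij}(b)$. For each nonempty monomial $f$, the second relation lets us compute a word that represents $x_{ij}(f)$.

Given an implication, write $\hat u$ for the monomial obtained from $u$ by replacing each $\xi_i$ with $ab^ia$. Let $H$ be the quotient of $\mathrm{St}_4(R)$ by the relations $x_{12}(\hat u_j)=x_{12}(\hat v_j)$, for $j\ge1$. Put $w=x_{12}(\hat u_0)\,x_{12}(\hat v_0)^{-1}$. This instance is computable from the implication.

**If the implication holds in every semigroup, the instance is trivial.** Let $I=\{f\in R\mid x_{12}(f)=1\text{ in }H\}$. This is an additive subgroup. It is a two-sided ideal, because
$$x_{12}(fg)=\big[[x_{12}(f),x_{23}(g)],\,x_{32}(1)\big],\qquad x_{12}(gf)=\big[x_{13}(1),\,[x_{31}(g),x_{12}(f)]\big].$$
In the multiplicative semigroup of $R/I$, the elements $ab^ia$ satisfy the premises. They therefore satisfy the conclusion, so $\hat u_0-\hat v_0\in I$ and $w=1$ in $H$.

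**If the implication fails in a finite semigroup, the instance survives in a finite group.** Let it fail at $s_1,\dots,s_n$. Adjoin an identity to obtain a finite monoid $S$. Let $R'$ be the finite ring of $(n+1)\times(n+1)$ matrices over the monoid ring $\mathbb F_2[S]$, with rows and columns indexed from $0$.

Let $\kappa$ be the column $(1,s_1,\dots,s_n)$ and $\lambda$ the row $(1,0,\dots,0)$. Let $J$ be the matrix with ones just above the diagonal and zeros elsewhere. Then $\lambda\kappa=1$ and $\lambda J^i\kappa=s_i$.

Map $a$ to $\kappa\lambda$ and $b$ to $J$. Then $ab^ia$ maps to $\kappa s_i\lambda$, and hence $\hat u$ maps to $\kappa\,u(s_1,\dots,s_n)\,\lambda$. The top left entry of this matrix is $u(s_1,\dots,s_n)$. So $\hat u_j$ and $\hat v_j$ have equal images for $j\ge1$ and different images for $j=0$. The induced homomorphism to the finite group $GL_4(R')$ therefore factors through $H$ and does not send $w$ to $1$.

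A decidable set as in Proposition 10 would thus contradict Gurevich's theorem. ∎

### Two labels

**Lemma 16.** *From a regular tree language $L$ one can compute a regular tree language $L'$ over two labels with the following properties. If $L$ is streamable, so is $L'$. If $\mathsf{mem}_L(d)=\Theta(d)$, then $\mathsf{mem}_{L'}(d)=\Theta(d)$.*

*Proof.* Let the labels be $a_1,\dots,a_n$. Define a morphism on tags by $\eta(a_i)=ab^ia$ and $\eta(\bar a_i)=\bar a\,\bar b^{\,i}\,\bar a$. It is injective, and on trees it replaces each node by a chain. The language $L'=\eta(L)$ is effectively regular, since a tree automaton can guess the chains and simulate an automaton for $L$.

We claim that if $\eta(x)$ is a forest, so is $x$. A nonempty such $x$ starts with an opening tag and ends with a closing tag, so it has a factor $a_i\bar a_j$. The image of this factor contains mismatched tags unless $i=j$. Delete the factor and conclude by induction. Since $\eta$ preserves the number of roots, $x$ is a tree whenever $\eta(x)$ is.

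Consequently, if a DFA with word language $W$ validates $L$, then a DFA for $\eta(W)$ validates $L'$.

Conversely, take a DFA that validates $L'$ up to depth $(n+2)d$. Reading each tag through $\eta$ gives a DFA with the same states that validates $L$ up to depth $d$. So $\mathsf{mem}_{L'}((n+2)d)\ge\mathsf{mem}_L(d)$, which transfers the linear lower bound. The upper bound holds because $L'$ is regular. ∎
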